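\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[headings]{fullpage}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\St{\mathcal{C}}
\def\dist{\mathsf{dist}}
\def\eps{\varepsilon}
\def\HI{H_{\mathsf{I}}}
\def\HIN{H_{\mathsf{I},N}}
\def\HO{H_{\mathsf{O}}}
\def\rmin{r_{\mathsf{min}}}
\def\rmax{r_{\mathsf{max}}}

\begin{document}
\title[Edge effects for tortuosity and constrictivity]{A short proof of the edge-effect theorem for geodesic tortuosity and constrictivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

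\begin{abstract}
Geodesic tortuosity and constrictivity describe how long and how narrow the transport paths in a porous material are. Neumann, Hirsch, Stan\v{e}k, Bene\v{s} and Schmidt introduced estimators for both and studied their edge effects in a multi-phase model built from Poisson relative neighborhood graphs. We give a short, self-contained proof of their edge-effect theorem. Their analysis of Voronoi cells bounded by quadrics is replaced by the observation that the distance to the complement of a phase has, locally, only finitely many local maximum values. One event in the original statement has to be amended, as we show by a counterexample. The proof covers any number of phases and extends the constrictivity part from dimension three to all higher dimensions.
\end{abstract}

\maketitle

\section{Introduction}

How well a porous or composite material conducts depends on the shape of its transport paths. Geodesic tortuosity records their length, and constrictivity records the bottlenecks along them \citep{holzer}. Together with the volume fraction, these two characteristics are used to predict effective conductivity \citep{stenzel}.

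\citet{nhsbs} defined both characteristics for stationary random closed sets and constructed estimators, whose consistency follows directly from the ergodic theorem. The substantial part of their work concerns paths that leave the sampling window. For the fuel-cell model of \citet{model}, their Theorem~15 asserts that a margin of width $N^\alpha$ around a window of side $N$ captures the relevant paths, for every $\alpha\in(0,1)$. It also verifies a positivity condition needed to estimate constrictivity. Theirs is the only proof we know of, and it takes up their Section~5 and two appendices. (All numbers refer to the arXiv version.)

We simplify this proof in three places. The hardest step is to show that a slight erosion of a phase leaves it locally connected. The original argument puts the quadric faces of a line-segment Voronoi tessellation in general position and then estimates angles case by case. We instead move each point to a local maximum of the distance to the complement of the phase. The values at such maxima form a countable semialgebraic set, hence a finite one, and this suffices. Second, the positivity condition was obtained from two configurations of sixteen points and five lemmas. We obtain it by filling a ball with points of one phase and lining a larger sphere with points of the others. Third, the percolation argument is reduced to one count of lattice paths, which serves small and large radii at once, and the Hex theorem. Stochastic domination and moment bounds for clusters are not needed.

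Several ingredients come from earlier work. From \citet{nhsbs} we keep the strategy of coarse graining, which follows \citet{antal}, and the device of joining a point to its nearest point on the graph. Like them, we control the graphs by descending chains. That argument is due to \citet[Lemma~10]{aldous}, the count of chains is due to \citet{daley}, and we reprove both. Finiteness of the set of critical values is a familiar principle of real algebraic geometry; see \citet{fu} for distance functions and \citet{fernando} for local maxima. Our use of the Hex theorem is the classical argument that a convex set is unicoherent. It takes the place of boundary-connectivity lemmas such as those in \citet{timar}.

Section~\ref{sec:def} states the results, including an amendment without which the original theorem is false. Section~\ref{sec:edge} and Appendix~\ref{app:pos} prove the edge-effect theorem. Section~\ref{sec:cons} derives the consistency of the estimators, and Appendix~\ref{app:counter} explains why the amendment is necessary.

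\section{Definitions and main results}\label{sec:def}

\subsection{Preliminaries}
Let $d\ge2$. We write $o$ for the origin of $\R^d$, $B(x,r)$ for closed balls and $\nu_d$ for Lebesgue measure. Transport goes from $\HI=\{x_d=0\}$ to $\HO=\{x_d=1\}$. For closed sets $F$ and $T$, let $\St_F(T)$ be the set of points joined to $T$ by a path in the interior $\mathring F$. In an open set, paths can always be taken polygonal. For $r\ge0$ put
\[
F^{\ominus r}=\{x:B(x,r)\subset F\},\quad
\Psi_r(F)=F^{\ominus r}\oplus B(o,r),\quad
Z_r(F)=\St_{F^{\ominus r}}(\HI)\oplus B(o,r).
\]
The sets $Z_r(F)\subset\Psi_r(F)$ increase with $F$. They decrease with $r$, because $B(x,r)$ is the union of the balls $B(y,s)$, $y\in B(x,r-s)$, whenever $s<r$.

Fix $\alpha\in(0,1)$. For integers $N\ge1$, the sampling window is $W_N=[-N/2,N/2]^{d-1}\times[0,1]$, with base $\HIN=\HI\cap W_N$. We use the enlargements
\[
W_N^\alpha=W_N\oplus\big([-N^\alpha,N^\alpha]^{d-1}\times[-N^\alpha,0]\big),
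\qquad W_N(s)=W_N\oplus[-s,s]^d .
\]

Besides standard facts on Poisson processes, the proof of the edge-effect theorem uses two classical results.

\smallskip\noindent
\emph{Tarski--Seidenberg theorem} \citep[Section~2.2]{bcr}. A subset of $\R^j$ defined by finitely many real polynomial inequalities, logical connectives and quantifiers over $\R$ is semialgebraic, that is, it can be so defined without quantifiers. For $j=1$ it is therefore a finite union of points and intervals.

\smallskip\noindent
\emph{Hex theorem} \citep{gale}. Declare each point of $\{0,\dots,J\}^2$ good or bad, and call two points neighbors if they differ by at most $1$ in each coordinate. Then a sequence of good neighbors joins the left side to the right side, or a sequence of bad neighbors joins the bottom to the top.

\subsection{Definitions}
Let $\Xi$ be a random closed set that is stationary and ergodic under the shifts by vectors in $\HI$. Let $\gamma(x)$ be the infimum of the lengths of paths in $\mathring\Xi$ from $x$ to $\HO$, with $\inf\emptyset=\infty$. The \emph{mean geodesic tortuosity} is $\tau=\E[\gamma(o)\mid\gamma(o)<\infty]$. The \emph{constrictivity} is $(\rmin/\rmax)^{d-1}$, where $\rmin$ and $\rmax$ are the values of
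\begin{equation}\label{eq:radius}
\sup\{r\ge0:\ 2\,\E\nu_d(A_r\cap W_1)\ge\E\nu_d(\Xi\cap W_1)\}
\end{equation}
for $A_r=Z_r(\Xi)$ and $A_r=\Psi_r(\Xi)$, respectively. Here $\sup\emptyset=0$, and an average over a null set is $\infty$.

\subsection{The multi-phase RNG model}
Let $k\ge2$, and let $X^{(1)},\dots,X^{(k)}$ be independent homogeneous Poisson processes with intensities $\lambda_1,\dots,\lambda_k>0$. Two points $u,v\in X^{(i)}$ span an \emph{edge} $[u,v]$ of the relative neighborhood graph (RNG) if no third point $x\in X^{(i)}$ satisfies $\max\{|x-u|,|x-v|\}\le|u-v|$. Let $G_i$ be the union of these edges, and put
\[
G'=G_2\cup\dots\cup G_k,\qquad f=\dist(\cdot,G_1),\qquad g=\dist(\cdot,G').
\]
The \emph{Voronoi mollification} of $G_1$ is $\Xi=\{f\le g\}$.

Define $\gamma_N^\alpha$ like $\gamma$, but with paths in $\mathring\Xi\cap W_N^\alpha$; such a path may end on the top face of the window. The absence of edge effects is expressed by the events
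\begin{align*}
R_N^\alpha&=\{\gamma=\gamma_N^\alpha\text{ on }\HIN\},\\
\widetilde R_{N,r}^\alpha&=\{\St_{\Xi^{\ominus r}}(\HIN)\text{ and }\St_{\Xi^{\ominus r}\cap W_N(N^\alpha)}(\HIN)\text{ agree on }W_N(N^\alpha/2)\}.
\end{align*}

\begin{theorem}\label{thm:edge}
Let $\Xi$ be the Voronoi mollification of $G_1$.
\begin{enumerate}
\item Almost surely, $R_N^\alpha$ occurs for all large $N$. Moreover, $\E[\gamma(o);\gamma(o)<\infty]<\infty$.
\item Let $d\ge3$. There are $0<r_-<\rmin<r_+<\infty$ and an almost surely finite $N_0$ such that $\widetilde R_{N,r}^\alpha$ occurs for all $N\ge N_0$ and all $r\notin(r_-,r_+)$. For $r\ge r_+$, the two sets in this event agree on all of $\R^d$.
\item $\P(o\in\Xi^{\ominus r_1}\setminus\Psi_{r_2}(\Xi))>0$ for all $0<r_1<r_2$.
\end{enumerate}
\end{theorem}

\begin{remark}
This is Theorem~15 of \citet{nhsbs}, where (ii) and (iii) form a single part, treated for $d=3$ and with $N_0$ depending on $r$. There, $\widetilde R_{N,r}^\alpha$ is printed as the event
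\begin{equation}\label{eq:printed}
\St_{\Xi^{\ominus r}}(\HIN)=\St_{\Xi^{\ominus r}\cap W_N^\alpha}(\HIN).
\end{equation}
For every $r>0$, this equality almost surely fails for all large $N$. The window needs a margin above $\HO$ as well. In addition, for small $r$ the left-hand side is unbounded, so the sets can only be compared near the window. Appendix~\ref{app:counter} proves both points. Our two amendments match the results from which part~(ii) is deduced in that paper: its Theorems~19 and~20 start from points of the window and allow paths of diameter $N^\alpha$ in all directions.
\end{remark}

\subsection{Consistent estimators}
Let $\widehat\tau_N$ be the average of $\gamma$ over $\HIN\cap\{\gamma<\infty\}$, and define $\widehat\tau_N^\alpha$ in the same way from $\gamma_N^\alpha$. The estimators $\widehat r_{\mathsf{max},N}$, $\widehat r_{\mathsf{min},N}$ and $\widehat r^{\,\alpha}_{\mathsf{min},N}$ are the values of
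\[
\sup\{r\ge0:\ 2\nu_d(A_r\cap W_N)\ge\nu_d(\Xi\cap W_N)\}
\]
for $A_r=\Psi_r(\Xi)$, $Z_r(\Xi)$ and $Z_r(\Xi\cap W_N(N^\alpha))$, respectively.

\begin{proposition}\label{prop:cons}
Let $\Xi$ be any random closed set that is stationary and ergodic under the shifts in $\HI$. Almost surely, the following hold as $N\to\infty$.
\begin{enumerate}
\item If $\E[\gamma(o);\gamma(o)<\infty]<\infty$, then $\widehat\tau_N\to\tau$.
\item If the inequality in \eqref{eq:radius} for $\rmax$ is an equality for at most one $r>0$, then $\widehat r_{\mathsf{max},N}\to\rmax$. Under the same condition for $\rmin$, both $\widehat r_{\mathsf{min},N}$ and $\widehat r^{\,\alpha}_{\mathsf{min},N}$ tend to $\rmin$.
\end{enumerate}
\end{proposition}

\begin{corollary}\label{cor:cons}
For the Voronoi mollification, all five estimators are strongly consistent.
\end{corollary}

Apart from the claim on $\widehat r^{\,\alpha}_{\mathsf{min},N}$, the proposition restates Theorems~3, 5 and~6 of \citet{nhsbs}. They obtain consistency of the edge-corrected estimator of $\rmin$ only under a conjecture on radii in $(r_-,r_+)$. We do not prove that conjecture, but with the margin on all sides it is not needed for consistency.

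\section{Analysis of edge effects}\label{sec:edge}

In this section $\Xi$ is the Voronoi mollification. We discard a null set so that the following hold.
\begin{itemize}
\item Distinct pairs of Poisson points have distinct distances. Each point is then joined to its nearest neighbor in its own process, so $X^{(i)}\subset G_i$.
\item Every bounded set meets only finitely many edges. (Their expected number is finite, since a pair at distance $t$ is an edge with probability $e^{-ct^d}$.)
\item If $d\ge3$, then $G_1\cap G'=\emptyset$. If $d=2$, an edge of $G_1$ and an edge of $G'$ can only cross transversally, at a point interior to both. In either case $X^{(2)}\cap\Xi=\emptyset$.
\end{itemize}

\subsection{Geometry of the Voronoi mollification}
Let $\pi_i(y)$ be the point of $G_i$ nearest to $y$, with ties broken lexicographically, and write $\pi=\pi_1$. Put
\[
\rho=\dist(\cdot,\R^d\setminus\Xi),\qquad U_r=\{\rho>r\}.
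\]
Then $U_r$ is the interior of $\Xi^{\ominus r}$. In particular, $U_0=\mathring\Xi$.

\begin{lemma}\label{lem:geo}
We have $\rho\ge(g-f)/2$ and $U_0=\{f<g\}$. For each $y$, the function $g-f$ is non-decreasing along the segment from $y$ to $\pi(y)$.
\end{lemma}
\begin{proof}
The function $g-f$ is $2$-Lipschitz and negative outside $\Xi$. This gives the inequality, and hence $\{f<g\}\subset U_0$. Along the segment, $f$ decreases at unit speed and $g$ cannot decrease faster.

It remains to show that $f(y)=g(y)$ implies $y\notin U_0$. Let $q\in G'$ be nearest to $y$. If $q\notin G_1$, then $y\ne q$, and for $y'\in(y,q]$ the ball $B(y',|y'-q|)\subset\mathring B(y,f(y))\cup\{q\}$ misses $G_1$. So $(y,q]$ lies outside $\Xi$. If $q\in G_1$, then $d=2$ and $y-q$ is orthogonal to two edges crossing at $q$. So $y=q$, which is a limit of points of $G'\setminus G_1\subset\R^d\setminus\Xi$.
\end{proof}

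One local event serves for both tortuosity and constrictivity. For an integer $m\ge1$, we always write
\[
n=m^{d+1},\qquad L=8mn .
\]
Call $z\in\R^d$ \emph{$m$-regular} if, for every $i$,
\begin{itemize}
\item[\textbf{(R1)}] $\dist(y,X^{(i)})<m$ for all $y\in B(z,5L)$;
\item[\textbf{(R2)}] there are no distinct $x_0,\dots,x_n\in X^{(i)}$ with $x_0\in B(z,5L)$ and
\[5m\ge|x_0-x_1|>|x_1-x_2|>\dots>|x_{n-1}-x_n|;\]
\item[\textbf{(R3)}] the $k$ processes together have at most $L^{d+1}$ points in $B(z,6L)$.
\end{itemize}
This event depends only on the Poisson points in $B(z,6L)$.

\begin{lemma}\label{lem:reg}
We have $\P(z\text{ is not $m$-regular})=O(e^{-m})$. If $z$ is $m$-regular, the following hold.
\begin{enumerate}
\item Every edge meeting $B(z,5L-m)$ is shorter than $2m$. On $B(z,4L)$, the functions $f$, $g$ and $\rho$ are less than $m$ and are determined by the Poisson points in $B(z,6L)$.
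\item For every $i$ and every path $\sigma:[0,1]\to B(z,4L)$, there is a path $\sigma'$ in $G_i$ from $\pi_i(\sigma(0))$ to $\pi_i(\sigma(1))$ with $|\sigma'(t)-\sigma(t)|\le L$ for all $t$.
\end{enumerate}
\end{lemma}
We call $\sigma'$ a \emph{shadow} of $\sigma$ in $G_i$.

\begin{proof}
Cover $B(z,5L)$ by $O(L^d)$ balls of radius $m/3$. If (R1) fails, one of them misses some $X^{(i)}$, which has probability $O(L^de^{-cm^d})$. Let $\kappa=\nu_d(B(o,1))$. By the Mecke formula and the symmetry of the $n!$ orderings of the step lengths, the expected number of sequences forbidden by (R2) is
\[
\lambda_i\kappa(5L)^d\,\frac{(\lambda_i\kappa(5m)^d)^n}{n!}\le\lambda_i\kappa(5L)^d\Big(\frac{e\lambda_i\kappa5^d}{m}\Big)^n .
\]
By the exponential Markov inequality, (R3) fails with probability at most $\exp(O(L^d)-L^{d+1})$. All three bounds are $O(e^{-m})$.

(i) An edge of length at least $2m$ meeting $B(z,5L-m)$ would contain a diameter of an open ball of radius $m$ centered in $B(z,5L)$. By (R1) this ball contains a point of the same process, and that point rules out the edge. Whether a segment through $p$ of length less than $2m$ is an edge is decided inside $B(p,2m)$. So the points in $B(z,6L)$ determine each $G_i\cap B(z,5L-m)$. On $B(z,5L)$ we have $f,g,\rho<m$, by (R1) and $X^{(2)}\cap\Xi=\emptyset$. Hence the same points determine $f$ and $g$ on $B(z,5L-2m)$, and $\rho$ on $B(z,5L-3m)\supset B(z,4L)$.

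(ii) Cut $\sigma$ into pieces of diameter at most $m$, and let $p,q$ be the images under $\pi_i$ of the ends of one piece. It suffices to join $p$ to $q$ in $G_i\cap B(p,6mn)$, because every point of this ball is within $6mn+2m\le L$ of every point of the piece. We have $|p-q|\le3m$. By (i), edges through $p$ and $q$ lead to vertices $u$ and $v$ within distance $m$ of $p$ and $q$, respectively. Thus $|u-v|\le5m$.

Color a point of $X^{(i)}$ black if it is joined to $p$ in $G_i\cap B(p,6mn)$, and white otherwise. Then $u$ is black, and we must show that $v$ is black. Suppose not. Let $x_0=u$, and let $x_{j+1}$ be the point nearest to $x_j$ among those of the other color. Then $|x_0-x_1|\le5m$ and $|x_{j+1}-x_{j+2}|\le|x_j-x_{j+1}|$, with equality only if $x_{j+2}=x_j$. In particular, $x_0,\dots,x_n\in B(p,6mn)$.

If $x_{j+2}=x_j$ for some $j<n$, then $[x_j,x_{j+1}]$ is an edge. Indeed, any third point differs in color from one of the two ends, so its distance from that end exceeds $|x_j-x_{j+1}|$. But no edge inside $B(p,6mn)$ has ends of different colors. Hence $|x_j-x_{j+1}|$ decreases strictly for $0\le j\le n$. As $x_j$ determines $x_{j+1}$, the points $x_0,\dots,x_n$ are distinct. This contradicts (R2).
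\end{proof}

\subsection{Geodesic tortuosity}
Near a regular point, $\gamma$ obeys a deterministic bound. The plane needs a separate remark, because there the other graphs cross $G_1$, so that $G_1\not\subset U_0$.

\begin{lemma}\label{lem:length}
If $z$ is $m$-regular, $x\in\HI\cap B(z,L)$ and $\gamma(x)<\infty$, then $\gamma(x)\le L^{4d+5}$.
\end{lemma}
\begin{proof}
We first find a path from $x$ to $\HO$ in $U_0\cap B(x,3L)$. If $d\ge3$, then $G_1\subset U_0$. Follow $[x,\pi(x)]$ and then a shadow in $G_1$ of $[x,x+2Le_d]$. By Lemma~\ref{lem:geo} this path lies in $U_0$, and it ends above $\HO$. If $d=2$, take a shadow in $G_2$ of the circle of radius $2L$ about $x$. It is a loop in $B(x,3L)\setminus U_0$ that winds once around $x$. So every path from $x$ in $U_0$ stays in $B(x,3L)$, and by assumption one of them reaches $\HO$.

For each $y$ on the path, $[y,\pi(y)]$ lies in $U_0$ and is shorter than $m$. The point $\pi(y)$ lies in a component of $I\setminus G'$ for some edge $I\subset B(z,4L+3m)$ of $G_1$. These components are segments in $U_0$ shorter than $2m$. The edges $I$, and all edges crossing them, have their ends in $B(z,6L)$. So by (R3) there are at most $L^{4d+4}$ components.

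If $\pi(y)$ and $\pi(y')$ lie in the same component, then $y$ and $y'$ are joined in $U_0$ by three segments of total length at most $4m$, whence $|\gamma(y)-\gamma(y')|\le4m$. Along the path, $\gamma$ is continuous and so takes every value in $[0,\gamma(x)]$. This interval is thus covered by at most $L^{4d+4}$ sets of diameter at most $4m\le L$.
\end{proof}

\begin{proof}[Proof of part (i) of Theorem~\ref{thm:edge}]
Take $m=\lceil(\log N)^2\rceil$. By Lemma~\ref{lem:reg} and the Borel--Cantelli lemma, almost surely all points of $\Z^d\cap\HIN$ are $m$-regular once $N$ is large. For large $N$, Lemma~\ref{lem:length} then gives $\gamma(x)=\infty$ or $\gamma(x)\le L^{4d+5}<N^\alpha$ for each $x\in\HIN$. A path from $x$ that is shorter than $N^\alpha$ stays in $W_N^\alpha$ until it first meets $\HO$. Hence $R_N^\alpha$ occurs.

For arbitrary $m$, the same lemmas give $\P(L^{4d+5}<\gamma(o)<\infty)=O(e^{-m})$. Since $L$ is a polynomial in $m$, integrability follows.
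\end{proof}

\subsection{Constrictivity}\label{sec:constr}
Now let $d\ge3$, so that $G_1\subset U_0$. Let $M_z$ be the set of points of $U_0\cap B(z,L)$ at which the restriction of $\rho$ to $B(z,L)$ has a local maximum, strict or not. Put
\[
\delta_z=\inf\{g(y)-f(y):\ y\in M_z\cup(G_1\cap B(z,2L))\}.
\]
The next lemma replaces Appendix~B of \citet{nhsbs}.

\begin{lemma}\label{lem:erode}
If $z$ is $m$-regular, then $\delta_z>0$. For $0\le r<\delta_z/2$, we have $G_1\cap B(z,2L)\subset U_r$, and every point of $U_r\cap B(z,L)$ is joined to $\pi(z)$ in $U_r\cap B(z,2L)$.
\end{lemma}
\begin{proof}
The set $\rho(M_z)\subset(0,\infty)$ is countable, since each of its elements is the maximum of $\rho$ on $B(z,L)\cap B$ for some ball $B$ with rational center and radius. On $B(z,2L)$, the functions $f$ and $g$ are distances to finite unions of segments. On $B(z,L)$, the function $\rho$ is the distance to $B(z,2L)\cap\{f>g\}$. So $\rho(M_z)$ is defined by polynomial inequalities and quantifiers. By the Tarski--Seidenberg theorem it is a finite union of points and intervals, and being countable, it is finite.

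Thus, for some $\eps>0$, the set $M_z$ lies in the compact subset $\{\rho\ge\eps\}\cap B(z,L)$ of $U_0$. The set $G_1\cap B(z,2L)$ is also a compact subset of $U_0$. Since $g-f$ is continuous and positive on $U_0$, we obtain $\delta_z>0$.

Let $r<\delta_z/2$. Lemma~\ref{lem:geo} gives $G_1\cap B(z,2L)\subset U_r$. Let $C$ be a component of $U_r\cap B(z,L)$; it is path-connected and open relative to $B(z,L)$. Choose $y$ to maximize $\rho$ on the closure of $C$. Then $\rho(y)>r$, so $y\in C$ and therefore $y\in M_z$. By Lemma~\ref{lem:geo}, we have $\rho\ge\delta_z/2>r$ on $[y,\pi(y)]$. Finally, a shadow of $[y,z]$ joins $\pi(y)$ to $\pi(z)$ in $G_1\cap B(z,2L)$.
\end{proof}

Tile $\R^d$ by a grid of closed cubes of diameter $L/2$, one of them centered at $o$. Given $r_0>0$, call a cube \emph{good} if its center $z$ is $m$-regular and $\delta_z>2r_0$, and \emph{bad} otherwise. By Lemma~\ref{lem:reg}, this is a condition on the Poisson points in $B(z,6L)$. It is semialgebraic in their coordinates, hence measurable. A \emph{chain} is a sequence of cubes in which consecutive cubes intersect. Put
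\[
K_N=W_N(N^\alpha/2),\qquad V_N=W_N(3N^\alpha/4).
\]

\begin{lemma}\label{lem:peierls}
One can choose $m$ and $r_0$ such that almost surely, for all large $N$, no chain of bad cubes meets both $K_N$ and $\partial V_N$.
\end{lemma}
\begin{proof}
Let $p$ be the probability that a cube is bad. By Lemmas~\ref{lem:reg} and~\ref{lem:erode}, we can make $p$ as small as we like by choosing first $m$ large and then $r_0$ small. The number $a$ of centers within distance $12L$ of a given center depends only on $d$, so we can arrange that $3^dp^{1/a}\le1/2$.

Among any $j$ distinct cubes there are at least $j/a$ whose centers are more than $12L$ apart, and these are bad independently. Hence a given cube starts a chain of $j$ distinct bad cubes with probability at most
\begin{equation}\label{eq:peierls}
3^{dj}p^{j/a}\le2^{-j}.
\end{equation}
Only $O(N^d)$ cubes meet $K_N$, and a chain from $K_N$ to $\partial V_N$, with its loops erased, has at least $N^\alpha/(2L)$ cubes. The Borel--Cantelli lemma gives the claim.
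\end{proof}

Fix such $m$ and $r_0$. Choose an almost surely finite $N_0$ such that, for $N\ge N_0$, the conclusion of Lemma~\ref{lem:peierls} holds and $N^\alpha>12L$. In both regimes below, $N\ge N_0$.

\subsubsection{Subcritical regime}\label{sec:sub}
Let $r\ge m$. Since $\rho<m$ on good cubes, $U_r$ meets only bad cubes. So no path in $U_r$ leads from $K_N$ to $\partial V_N$, and every component of $U_r$ meeting $\HIN$ lies in $V_N$. The two sets in $\widetilde R_{N,r}^\alpha$ are therefore equal.

\subsubsection{Supercritical regime}\label{sec:super}
Let $r\le r_0$, and let $x,y\in K_N$ be joined by a path in $U_r$. We claim that they are joined in $U_r\cap(V_N\oplus B(o,3L))$. This set lies in the interior of $\Xi^{\ominus r}\cap W_N(N^\alpha)$, so taking $y\in\HIN$ shows that $\widetilde R_{N,r}^\alpha$ occurs.

If the path stays in $V_N$, there is nothing to prove. Otherwise it contains paths $\sigma_x$ and $\sigma_y$ in $U_r\cap V_N$ from $x$ and $y$ to $\partial V_N$. Map the boundary of a square into $V_N$ by sending the left and right sides to $\sigma_x$ and $\sigma_y$, the bottom to $[x,y]\subset K_N$, and the top to a path in the connected set $\partial V_N$. As $V_N$ is convex, this extends to a continuous map of the square into $V_N$.

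Lay a grid on the square and assign to each grid point a cube containing its image. If the grid is fine enough, neighbors receive intersecting cubes. Lemma~\ref{lem:peierls} excludes a bad crossing from bottom to top. By the Hex theorem, some chain of good cubes meeting $V_N$ leads from $\sigma_x$ to $\sigma_y$.

If $z$ and $z'$ are the centers of consecutive cubes of this chain, then $\pi(z)\in U_r\cap B(z',L)$. So Lemma~\ref{lem:erode} joins $\pi(z)$ to $\pi(z')$ in $U_r$. It also joins $\sigma_x$ to $\pi(z)$ for the first center $z$, and $\sigma_y$ to $\pi(z)$ for the last one. All these paths stay within distance $3L$ of $V_N$, which proves the claim.

\begin{proof}[Proof of part (ii) of Theorem~\ref{thm:edge}]
It remains to show that $0<\rmin<\infty$. By Sections~\ref{sec:sub} and~\ref{sec:super}, we can then take $r_-=\min\{r_0,\rmin/2\}$ and $r_+=\max\{m,2\rmin\}$.

Almost surely, $o$ is $j$-regular for all large $j$. By Lemma~\ref{lem:reg}(ii), $G_1$ is then path-connected and meets $\HI$. By Lemma~\ref{lem:geo}, the same holds for $U_0$. Each path in $U_0$ lies in some $U_r$ with $r>0$, so $Z_r(\Xi)\uparrow U_0$ as $r\downarrow0$. The level sets of $f$ are Lebesgue null, so by stationarity $f(o)$ has no atoms. As $f(o)$ and $g(o)$ are independent, $\P(o\in\Xi\setminus U_0)=0$. Hence
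\[
\lim_{r\downarrow0}\E\nu_d(Z_r(\Xi)\cap W_1)=\E\nu_d(\Xi\cap W_1)=\P(o\in U_0)>0,
\]
and $\rmin>0$.

If $o\in\Psi_j(\Xi)$, then $\rho\ge j$ somewhere in $B(o,j)$, so $o$ is not $j$-regular. Therefore $\E\nu_d(Z_j(\Xi)\cap W_1)\le\P(o\in\Psi_j(\Xi))\to0$ as $j\to\infty$, and $\rmin<\infty$.
\end{proof}

\section{Consistency of the estimators}\label{sec:cons}

\begin{proof}[Proof of Proposition~\ref{prop:cons}]
We use Wiener's ergodic theorem: the averages of an integrable stationary ergodic random field on $\R^{d-1}$ over $[-N/2,N/2]^{d-1}$ converge almost surely to its mean. Part (i) follows because $\widehat\tau_N$ is a ratio of two such averages.

For (ii), let $A_r$ be $\Psi_r(\Xi)$ or $Z_r(\Xi)$. Almost surely, for all rational $r\ge0$,
\[
N^{1-d}\big(2\nu_d(A_r\cap W_N)-\nu_d(\Xi\cap W_N)\big)\longrightarrow h(r)=2\,\E\nu_d(A_r\cap W_1)-\E\nu_d(\Xi\cap W_1).
\]
Both sides are non-increasing in $r$. By assumption, $h$ is strictly positive below the radius \eqref{eq:radius} and strictly negative above it. So the estimator converges to that radius.

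For $\widehat r^{\,\alpha}_{\mathsf{min},N}$, put $Z_r^j=\{x:x\in Z_r(\Xi\cap B(x,j))\}$. If $N^\alpha\ge j$, then
\[
Z_r^j\cap W_N\subset Z_r(\Xi\cap W_N(N^\alpha))\subset Z_r(\Xi).
\]
The ergodic theorem applies to each $Z_r^j$, and $Z_r^j\uparrow Z_r(\Xi)$ as $j\to\infty$ because paths are bounded. So the middle set yields the same limit $h(r)$, and we conclude as before.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cons}]
As a shift-covariant function of Poisson processes, $\Xi$ is ergodic. Theorem~\ref{thm:edge}(i) and Proposition~\ref{prop:cons}(i) settle $\widehat\tau_N$ and $\widehat\tau_N^\alpha$.

Let $0<r<r_1<r_2$. On the event in Theorem~\ref{thm:edge}(iii), we have $o\in U_r\cap\HI$, so $B(o,r)\subset Z_r(\Xi)\subset\Psi_r(\Xi)$. On the same event, the closed set $\Psi_{r_2}(\Xi)\supset Z_{r_2}(\Xi)$ misses a neighborhood of $o$. Thus both functions $h$ decrease strictly, and Proposition~\ref{prop:cons}(ii) applies.
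\end{proof}

\appendix
\section{Verification of the positivity condition}\label{app:pos}

Theorem~\ref{thm:edge} needs the next lemma only for a single ball. The case of two balls has the same proof and is used in Appendix~\ref{app:counter}.

\begin{lemma}\label{lem:plant}
Let $D$ be a closed ball or, if $d\ge3$, a union of two closed balls. Let $\eps>0$ and $D^+=D\oplus B(o,3\eps)$. With positive probability, $D\subset\Xi$ and $\rho<\eps$ on $\partial D^+$.
\end{lemma}
\begin{proof}
Require that $\dist(\cdot,X^{(1)})<\eps$ on $D$ and that, for each $i\ge2$,
\[
X^{(i)}\cap D^+=\emptyset\qquad\text{and}\qquad\dist(\cdot,X^{(i)})<\eps\ \text{ on }\partial D^+ .
\]
By compactness, the distance conditions hold once finitely many small balls are occupied, and for $i\ge2$ these balls can be chosen outside $D^+$. So the event has positive probability. On it, $f<\eps$ on $D$ and $\rho<\eps$ on $\partial D^+$. It remains to show that $g>\eps$ on $D$.

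Suppose that an edge $[u,v]$ of $G_i$, $i\ge2$, contains a point $p$ within distance $\eps$ of $D$. Then $B(p,2\eps)\subset D^+$. Let $[u',v']$ be the component of $[u,v]\cap D^+$ containing $p$, with $u'$ on the side of $u$. Its ends lie on $\partial D^+$, and its length is $\ell\ge4\eps$. Let $q$ be its midpoint.

Let $c_1,c_2$ be the centers of the balls, with $c_1=c_2$ for a single ball. Choose a unit vector $\xi$ orthogonal to $u-v$ and $c_1-c_2$ with $\langle\xi,q-c_1\rangle=\langle\xi,q-c_2\rangle\ge0$. For $t>\ell/2$ and $j=1,2$,
\[
|q+t\xi-c_j|^2>|q-c_j|^2+\ell^2/4=\tfrac12\big(|u'-c_j|^2+|v'-c_j|^2\big),
\]
so $q+t\xi\notin D^+$. Hence $w=q+t\xi$ lies on $\partial D^+$ for some $t\in[0,\ell/2]$, and $|w-u'|=|w-v'|\le\ell/\sqrt2$. Take $x\in X^{(i)}$ with $|x-w|<\eps$. Then
\[
|x-u|<\ell/4+\ell/\sqrt2+|u'-u|<\ell+|u'-u|\le|u-v|,
\]
and likewise $|x-v|<|u-v|$. So $[u,v]$ is not an edge, a contradiction.
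\end{proof}

\begin{proof}[Proof of part (iii) of Theorem~\ref{thm:edge}]
Apply Lemma~\ref{lem:plant} with $D=B(o,r_1)$ and $\eps=(r_2-r_1)/4$, so that $D^+=B(o,r_2-\eps)$. On the resulting event, $o\in\Xi^{\ominus r_1}$. Every $c\in B(o,r_2)$ is within distance $r_2-\eps$ of $\partial D^+$, so $\rho(c)<r_2$. Thus no ball of radius $r_2$ in $\Xi$ contains $o$, that is, $o\notin\Psi_{r_2}(\Xi)$.
\end{proof}

\section{Necessity of the amendments}\label{app:counter}

Nothing in this appendix is used in the proofs above. Let $d\ge3$ and $r>0$.

We first show that \eqref{eq:printed} almost surely fails for all large $N$, even if both sides are intersected with $W_N$. Fix $0<\eps<\min\{r,1/8\}$ and put
\[
c_1=(t+\tfrac12)e_d,\qquad c_2=te_1+(t-\tfrac12)e_d,\qquad D=B(c_1,t+r)\cup B(c_2,t+r).
\]
The set $D^+\cap\{x_d\le1\}$ is the union of two caps of width $O(\sqrt t)$ whose axes are a distance $t$ apart. Take $t\ge1$ so large that they are disjoint.

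On the event of Lemma~\ref{lem:plant}, the open balls of radius $t$ about $c_1$ and $c_2$ lie in $U_r$. They overlap, so they join $\frac34e_d$ to $te_1\in\HI$. On the other hand, $U_r$ misses $\partial D^+$, so a path from $\frac34e_d$ in $U_r\cap\{x_d\le1\}$ stays in the first cap. Any point of this cap on $\HI$ has a point of $\partial D^+$ at most $r+3\eps-\frac12$ below it, so there $\rho<r+4\eps-\frac12<r$. Hence the path cannot reach $\HI$. By ergodicity, a horizontal translate of this configuration occurs almost surely, and it violates \eqref{eq:printed} for all large $N$. A margin above $\HO$ is therefore needed.

Now let $r\le r_0$, with $r_0$ and $L$ as in Section~\ref{sec:constr}, and consider the cubes centered in a two-dimensional coordinate plane of $\HI$. By \eqref{eq:peierls}, almost surely only finitely many circuits of bad cubes in this plane surround $o$. By planar duality, the plane contains an infinite chain of distinct good cubes. Lemma~\ref{lem:erode} turns this chain into an unbounded component of $U_r$. For a center $z$ of the chain, the component contains both points $\pi(z\pm\frac L2e_d)$, which lie on opposite sides of $\HI$. Thus $\St_{\Xi^{\ominus r}}(\HIN)$ is unbounded for all large $N$, and the comparison has to be restricted to a bounded set.

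\begin{thebibliography}{99}

\bibitem[Aldous(2009)]{aldous}
Aldous, D.~J. (2009) Which connected spatial networks on random points have linear route-lengths? arXiv:0911.5296.

\bibitem[Antal and Pisztora(1996)]{antal}
Antal, P. and Pisztora, A. (1996) On the chemical distance for supercritical Bernoulli percolation. \emph{Ann. Probab.}, \textbf{24}, 1036--1048.

\bibitem[Bochnak et~al.(1998)]{bcr}
Bochnak, J., Coste, M. and Roy, M.-F. (1998) \emph{Real Algebraic Geometry}. Berlin: Springer.

\bibitem[Daley and Last(2005)]{daley}
Daley, D.~J. and Last, G. (2005) Descending chains, the lilypond model, and mutual-nearest-neighbour matching. \emph{Adv. Appl. Probab.}, \textbf{37}, 604--628.

\bibitem[Fernando(2018)]{fernando}
Fernando, J.~F. (2018) On the set of local extrema of a subanalytic function. arXiv:1803.06017.

\bibitem[Fu(1985)]{fu}
Fu, J.~H.~G. (1985) Tubular neighborhoods in Euclidean spaces. \emph{Duke Math. J.}, \textbf{52}, 1025--1046.

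\bibitem[Gale(1979)]{gale}
Gale, D. (1979) The game of Hex and the Brouwer fixed-point theorem. \emph{Amer. Math. Monthly}, \textbf{86}, 818--827.

\bibitem[Holzer et~al.(2013)]{holzer}
Holzer, L., Wiedenmann, D., M\"unch, B. et~al. (2013) The influence of constrictivity on the effective transport properties of porous layers in electrolysis and fuel cells. \emph{J. Mater. Sci.}, \textbf{48}, 2934--2952.

\bibitem[Neumann et~al.(2018)]{nhsbs}
Neumann, M., Hirsch, C., Stan\v{e}k, J., Bene\v{s}, V. and Schmidt, V. (2018) Estimation of geodesic tortuosity and constrictivity in stationary random closed sets. arXiv:1804.02218.

\bibitem[Neumann et~al.(2016)]{model}
Neumann, M., Stan\v{e}k, J., Pecho, O.~M., Holzer, L., Bene\v{s}, V. and Schmidt, V. (2016) Stochastic 3D modeling of complex three-phase microstructures in SOFC-electrodes with completely connected phases. \emph{Comput. Mater. Sci.}, \textbf{118}, 353--364.

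\bibitem[Stenzel et~al.(2016)]{stenzel}
Stenzel, O., Pecho, O., Holzer, L., Neumann, M. and Schmidt, V. (2016) Predicting effective conductivities based on geometric microstructure characteristics. \emph{AIChE J.}, \textbf{62}, 1834--1843.

\bibitem[Tim\'ar(2013)]{timar}
Tim\'ar, \'A. (2013) Boundary-connectivity via graph theory. \emph{Proc. Amer. Math. Soc.}, \textbf{141}, 475--480.

\end{thebibliography}
\end{document}
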